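\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{problem}[theo]{Problem}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\half}{\tfrac12}
\newcommand{\oT}{{]0,T[}}
\newcommand{\ts}{\tilde\sigma}

\title{A short proof of Loeper's theorems\\ on the reconstruction problem for the Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loeper showed that two densities on the torus are joined by a unique action-minimizing solution of the gravitational Euler--Poisson system. At intermediate times this solution has a bounded density, and its velocity is log-Lipschitz on the support. We give a short proof of his existence theorem and of his regularity theorem. The density bound comes first: we apply the heat flow to a part of the optimal fluid and compare actions. The other assertions then follow from Jensen's inequality, Kantorovich duality and the Lax--Oleinik formula. No approximate problem is needed.
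\end{abstract}

\section{Introduction}

Pressureless matter moving under its own gravity on $\Td=\Rd/\mathbb Z^d$, against a uniform background, obeys the Euler--Poisson system
\begin{equation}\tag{EP}
\dt\rho+\nabla\cdot(\rho v)=0,\qquad
\dt(\rho v)+\nabla\cdot(\rho v\otimes v)=-\rho\nabla p,\qquad
\Delta p=\rho-1 .
\end{equation}
This is a simplified model for the growth of structure in the Universe. Cosmologists wish to recover the motion from the density at two different times \cite{BF}.

\subsection{The reconstruction problem}

Given probability measures $\rho_0$ and $\rho_T$, one minimizes the action
\[
I=\frac12\int_0^T\!\!\int_{\Td}\big(|v|^2\rho+|\nabla p|^2\big)\,dx\,dt
\]
among the fields that join $\rho_0$ to $\rho_T$ and satisfy the first and third equations of (EP). Loeper \cite{L} proved that there is exactly one minimizer, that it solves (EP), and that it is regular for $0<t<T$, with bounds independent of the data. These are Theorems 2.2 and 2.3 of \cite{L}. We prove both.

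\subsection{Motivations and earlier work}

The proof in \cite{L} has two stages. The first uses convex duality in space-time, a second variation formula and a renormalization argument, and yields $\rho\in L^2_{loc}$. The second discretizes time. It solves a chain of optimal transport problems, differentiates their convex potentials twice, follows the Monge--Amp\`ere equation along discrete characteristics, and passes to the limit. We know of no other proof for this system. For local congestion energies, interior $L^\infty$ bounds were obtained by Lavenant and Santambrogio \cite{LS}, through time discretization and Moser iteration, and by Porretta \cite{P}, through displacement convexity estimates for the optimality system. Gomes and Seneci \cite{GS} found the log-convexity of $L^k$ norms in that setting.

We reverse the order of the argument. We bound the density of the minimizer before knowing any equation for it. The potential $p$ is then $C^1$ in space, and what remains is the classical calculus of variations for one particle.

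Several ingredients are borrowed. Baradat and Monsaingeon \cite{BM} proved convexity of the entropy along minimizers by running the heat flow for a time-dependent duration, following Lavenant \cite{La}; see also \cite{DS}. Our Lemma \ref{cost}(b) is a form of their estimate. Restricting a transport plan in order to turn entropy inequalities into density bounds is familiar from the theory of Ricci curvature bounds \cite{V,R}. Spreading a competitor by random translations recalls an argument of Ambrosio and Figalli \cite{AF}. The pair of forward and backward solutions in Sections \ref{secopt} and \ref{secvel} comes from Fathi's weak KAM theory, and is used in the same way in \cite{L} and by Bernard and Buffoni \cite{BB}. The translation argument of Section \ref{sectrans} is that of Brenier \cite{Br} and \cite{L}.

What we add is the observation that, for the Newtonian energy, the heat flow applied to a \emph{part} of the fluid gives closed inequalities for the entropy of that part. These inequalities contain all the estimates on the density.

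\subsection{Organization of the paper}

Section \ref{secres} states the theorems, and Section \ref{secex} constructs the minimizer. The heart of the paper is Section \ref{secvar}, which proves three entropy inequalities. Section \ref{secdens} deduces the regularity of the density. Section \ref{secopt} derives the optimality equations, Section \ref{secvel} treats the velocity, and Section \ref{seccons} compares the minimizer with smooth solutions.

\subsection{Precise formulation}\label{secform}

Let $D=[0,T]\times\Td$. A \emph{path} is a weakly-$*$ continuous family $(\sigma_t)$ of probability measures on $\Td$, identified with the measure $\sigma_t\,dt$. A \emph{flux} for $\sigma$ is a vector measure $J$ with $\dt\sigma+\nabla\cdot J=0$. The kinetic action of Benamou and Brenier is
\[
K(\sigma,J)=\sup\Big\{\int\alpha\,d\sigma+\int\beta\cdot dJ\ :\ \alpha,\beta\text{ continuous},\ \alpha+\half|\beta|^2\le0\Big\}.
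\]
It is convex, positively homogeneous and weakly-$*$ lower semicontinuous. It equals $\half\int|w|^2d\sigma$ if $J=\sigma w$, and $+\infty$ if $J$ has no density with respect to $\sigma$ \cite[Proposition 5.18]{S}.

\begin{problem}\label{pb}
Minimize $I(\rho,J,p)=K(\rho,J)+\half\int_D|\nabla p|^2$ over the paths $\rho$ from $\rho_0$ to $\rho_T$, their fluxes $J$, and the solutions $p$ of $\Delta p=\rho-1$.
\end{problem}

We normalize $p$ by $\int p(t,x)\,dx=0$. Besides elementary analysis and the classical estimates for the Poisson equation, we use two general theorems.

\smallskip
\emph{Superposition principle} \cite[Theorem 8.2.1]{AGS}. If $\rho v$ is a flux for the path $\rho$ and $v\in L^2(\rho)$, there is a probability measure $\eta$ on $C([0,T];\Td)$ with the following properties. Under $\eta$ the point $\gamma(t)$ has law $\rho_t$ for every $t$. Moreover $\eta$-a.e.\ curve $\gamma$ is absolutely continuous, with $\dot\gamma(t)=v(t,\gamma(t))$ for a.e.\ $t$. (Embed $\Td$ isometrically in $\mathbb R^{2d}$ to apply the Euclidean statement.)

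\smallskip
\emph{Kantorovich duality} \cite[Chapter 1]{S}. Let $c$ be continuous on $\Td\times\Td$, and let $\mu,\nu$ be probability measures. There are a coupling $\pi$ of $\mu$ and $\nu$ and continuous functions $u,u'$ such that $u'(y)-u(x)\le c(x,y)$ everywhere and $\int c\,d\pi=\int u'd\nu-\int u\,d\mu$.

\section{Results}\label{secres}

\subsection{Notation}

We write $P_s=e^{s\Delta}$ for the heat semigroup. The entropy of a probability measure is $H(\mu)=\int\mu\log\mu\in[0,\infty]$, with the value $+\infty$ if $\mu$ has no density. By Jensen's inequality and lower semicontinuity, $H(P_s\mu)\to H(\mu)$ as $s\downarrow0$. Set
\[
\langle\mu,\nu\rangle=\sum_{n\in\mathbb Z^d\setminus\{0\}}\frac{\hat\mu(n)\overline{\hat\nu(n)}}{4\pi^2|n|^2},
\qquad E(\mu)=\half\langle\mu,\mu\rangle .
\]
Thus $E(\rho_t)=\half\int|\nabla p_t|^2$, and $\langle\rho_t,\nu\rangle=-\int p_t\,d\nu$ for bounded densities. Convolution with a probability measure decreases $E$.

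We write $\K(\sigma)$ for the infimum of $K(\sigma,J)$ over all fluxes. The symbols $K_a^b$ and $\K_a^b$ refer to the time interval $[a,b]$. Fluxes on adjacent intervals can be glued, so $\K$ is additive. Constants $C_\tau$ depend only on $\tau$, $T$ and $d$.

\subsection{Weak solutions and optimal potentials}

\begin{defi}\label{defweak}
Let $\rho$ be a path with flux $\rho v$, where $v\in L^2(\rho)$, and let $\Delta p=\rho-1$ with $\nabla p\in L^2(D)$.

The triple $(\rho,v,p)$ is a \emph{weak solution} of {\rm(EP)} if, for all $\varphi\in C_c^\infty(\oT\times\Td;\Rd)$,
\[
\int_D\big(\dt\varphi\cdot v+D\varphi:v\otimes v\big)d\rho
+\int_D\big(D\varphi:\nabla p\otimes\nabla p-\half(\nabla\cdot\varphi)|\nabla p|^2-\varphi\cdot\nabla p\big)=0 .
\]
When $\rho\in L^2_{loc}(\oT\times\Td)$, a function $\phi\in L^2_{loc}(\oT;H^1(\Td))$ is an \emph{optimal potential} if, in the sense of distributions,
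\begin{equation}\label{optpot}
\dt\phi+\half|\nabla\phi|^2+p\le0,\qquad
\frac d{dt}\int\phi\,d\rho_t=\int\big(\half|v|^2-p\big)d\rho_t .
\end{equation}
\end{defi}

\subsection{Statement of the theorems}

\begin{theo}\label{main}
Let $\rho_0,\rho_T$ be probability measures in $L^{2d/(d+2)}(\Td)$. Problem \ref{pb} has a unique minimizer $(\rho,J,p)$, and $J=\rho v$ with $v\in L^2(\rho)$. The triple $(\rho,v,p)$ is a weak solution of {\rm(EP)}. Every smooth potential solution of {\rm(EP)} joining $\rho_0$ to $\rho_T$ coincides with it. Furthermore:
\begin{enumerate}
\item There is an optimal potential in $L^\infty_{loc}(\oT\times\Td)$. Every optimal potential $\phi$ satisfies $\nabla\phi=v$ $\rho$-a.e., so that $\nabla\phi$ extends $v$ to the whole torus.
\item Each of these extensions satisfies, for $0<\tau\le T/2$ and $y\in\Rd$,
\begin{equation}\label{H1}
\int_\tau^{T-\tau}\!\!\int_{\Td}|\nabla\phi(t,x+y)-\nabla\phi(t,x)|^2\,d\rho_t(x)\,dt\le\frac4\tau|y|^2 .
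\end{equation}
\item $\rho\in L^2_{loc}(\oT\times\Td)\cap C(\oT;L^k(\Td))$ for $1\le k<\infty$.
\end{enumerate}
\end{theo}

\begin{theo}\label{main2}
The minimizer of Theorem \ref{main} has the following properties.
\begin{enumerate}
\item For $0<t<T$ we have $\|\rho_t\|_{L^\infty}\le 6d\,/\min(t,T-t,1)^2$. For $1\le k\le\infty$ the function $\log\|\rho_t\|_{L^k}$ is locally Lipschitz on $\oT$, and
\[
-\frac dt-\frac T2\le\frac d{dt}\log\|\rho_t\|_{L^k}\le\frac d{T-t}+\frac T2 .
\]
\item The potentials $\phi^\pm$ below satisfy $|\nabla\phi^\pm|\le C_\tau$ on $[\tau,T-\tau]\times\Td$.
\item The functions $H(\rho_t)$, $\int\rho_t^k$ and $\log\int\rho_t^k$, for $1\le k<\infty$, are convex from $[0,T]$ to $[0,\infty]$.
\item There is an optimal potential $\phi^+\in W^{1,\infty}_{loc}(\oT\times\Td)$ which is a viscosity solution of $\dt\phi+\half|\nabla\phi|^2+p=0$.
\item If $\rho_T\in L^k$ for some $k>d$, point 4 holds up to $t=T$.
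\item There is an optimal potential $\phi^-\in W^{1,\infty}_{loc}(\oT\times\Td)$, equal to $\phi^+$ $\rho$-a.e., such that $-\phi^-(T-t,x)$ is a viscosity solution of the same equation with $p(T-t,x)$ in place of $p$. Point 5 applies to this reversed solution, whose final density is $\rho_0$.
\item For $0<t<T$ there is a closed set $S_t$, with $\rho_t(S_t)=1$, at every point of which $\phi^\pm(t,\cdot)$ are differentiable. If $t\in[\tau,T-\tau]$, $x,y\in S_t$ and $|x-y|\le\half$, then
\[
|\nabla\phi^\pm(t,x)-\nabla\phi^\pm(t,y)|\le C_\tau|x-y|\log\frac1{|x-y|}.
\]
\end{enumerate}
\end{theo}

{\it Remark 1.} The assumption on $\rho_0,\rho_T$ serves only to make the infimum finite. For $d\le2$ it can be dropped.

{\it Remark 2.} As in \cite[Section 7]{L}, a smooth potential solution is one with $v=\nabla\psi$ and $\dt v+v\cdot\nabla v=-\nabla p$ on all of $D$. For a positive density this equation is equivalent to the second one in (EP). Proposition \ref{cons} also covers the Lipschitz solutions considered in \cite{L}.

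{\it Remark 3.} In \cite[Theorem 2.2]{L}, an estimate of the form \eqref{H1} is stated for ``any such extension'' of $v$. If this is read as allowing arbitrary values of the potential in the vacuum, it is false; see the example in Section \ref{seccons}. What is proved in \cite[Proposition 6.1]{L} concerns weak limits of maximizing sequences of the dual problem. Up to functions of time, such limits are optimal potentials: the inequality in \eqref{optpot} passes to the limit by convexity, and the identity holds because the duality gap tends to zero. Point 2 of Theorem \ref{main} therefore covers them all.

\section{Existence and uniqueness of the minimizer}\label{secex}

\begin{prop}\label{exist}
Problem \ref{pb} has a unique minimizer, and its action is finite.
\end{prop}

We begin with two remarks. First, let $X$ be a random $H^1$ curve and let $\sigma_t$ be the law of $X_t$. The formula $\int\beta\cdot dJ=\mathbb E\int\beta(t,X_t)\cdot\dot X_t\,dt$ defines a flux for $\sigma$, so
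\begin{equation}\label{random}
\K(\sigma)\le\half\,\mathbb E\int|\dot X_t|^2dt .
\end{equation}
Second, $|J|([s,t]\times\Td)\le\sqrt{2K(\sigma,J)(t-s)}$ by Cauchy--Schwarz. A sequence with bounded $K$ thus has bounded fluxes and equicontinuous paths. Along a subsequence the fluxes converge weakly-$*$, and so do the paths at every time. In particular the infimum defining $\K$ is attained when finite, and $\K$ is lower semicontinuous.

\begin{proof}[Proof of Proposition \ref{exist}]
Let $X_0$ have law $\rho_0$, and let $U$ be independent and uniform on $[0,1]^d$. The law $\sigma_t$ of $X_0+(2t/T)U$ joins $\rho_0$ to the Lebesgue measure in time $T/2$, and $\K_0^{T/2}(\sigma)<\infty$ by \eqref{random}. If $d\ge3$, then $E(\sigma_t)\le E(\rho_0)<\infty$, because $L^{2d/(d+2)}\subset H^{-1}$. If $d\le2$, we use $\sigma_t\le(2t/T)^{-d}$ and $L^{8/7}\subset H^{-1}$ to get $E(\sigma_t)\le Ct^{-d/4}$, which is integrable. Doing the same from $\rho_T$ gives a competitor of finite action.

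By the second remark a minimizing sequence has an admissible limit. The limit is a minimizer, since $K$ and $\int E\,dt$ are lower semicontinuous. As $K$ is convex and $E$ is strictly convex, two minimizers have the same $\rho$. They have the same velocity $\rho$-a.e., by strict convexity of $|v|^2$.
\end{proof}

From now on $(\rho,\rho v,p)$ is the minimizer, and $\eta$ is a measure on curves given by the superposition principle.

\section{Variations of a part of the fluid}\label{secvar}

\subsection{Outline}

A \emph{part} of the fluid is given by a bounded Borel function $f\ge0$ on curves with $\int f\,d\eta=1$. Let $\sigma_t$ be the law of $\gamma(t)$ under $f\eta$, and let $m=1/\sup f$. Then $\sigma$ is a path with flux $\sigma v$, and $m\sigma_t\le\rho_t$. Put
\[
h(t)=H(\sigma_t),\qquad Q(t)=\liminf_{u\downarrow0}\int P_u\rho_t\,d\sigma_t .
\]
If $\rho_t\in L^2$, then $Q(t)=\int\rho_t\sigma_t$. In all cases, Jensen's inequality gives
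\[
\int P_u\rho_t\,d\sigma_t\ge m\int(P_{u/2}\sigma_t)^2\ge m\exp H(P_{u/2}\sigma_t),
\]
and therefore
\begin{equation}\label{Qh}
Q\ge m\,e^{h}.
\end{equation}

Here is the idea. Smoothing $\sigma_t$ for a short time $s$ lowers the potential energy by about $s(Q-1)$ per unit mass. By minimality the kinetic energy must pay for this. Formally the outcome is $h''\ge Q-1\ge me^h-1$, an averaged form of the inequality for $\log\rho$ along trajectories on which \cite{L} rests. The rigorous statement is the following.

\begin{prop}\label{key}
Every part of the fluid satisfies the following inequalities.
\begin{enumerate}
\item[(i)] If $\chi$ is Lipschitz and $\chi(0)=\chi(T)=0$, then
\[
\int_0^T\chi^2(Q-1)\,dt\le d\int_0^T(\chi')^2dt .
\]
\item[(ii)] Let $0\le a<t_0<b\le T$, with $h(a)$ and $h(b)$ finite. Let $\zeta$ vanish outside $[a,b]$, be affine on $[a,t_0]$ and on $[t_0,b]$, be continuous, and equal $1$ at $t_0$. Then $h(t_0)$ is finite and
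\[
\int_a^b\zeta\,(Q-1)\,dt\le\frac{h(b)-h(t_0)}{b-t_0}-\frac{h(t_0)-h(a)}{t_0-a}.
\]
\item[(iii)] If $0<t_0<b\le T$ and $h(b)$ is finite, then $\displaystyle\frac{h(b)-h(t_0)}{b-t_0}\ge-\frac d{t_0}-\frac T2$.
\end{enumerate}
\end{prop}

\subsection{First variation}

\begin{lemma}\label{first}
We have $\int_0^TE(\sigma_t)\,dt<\infty$. If $\ts$ is a path with the same endpoints as $\sigma$ and $\int_0^TE(\ts_t)\,dt<\infty$, then
\[
\int_0^T\langle\rho_t,\sigma_t-\ts_t\rangle\,dt\le\K(\ts)-K(\sigma,\sigma v).
\]
\end{lemma}

\begin{proof}
For smooth $g$ of mean zero,
\[
m\Big|\int g\,d\sigma_t\Big|\le\int|g|\,d\rho_t=\int|g|-\int\nabla|g|\cdot\nabla p_t\le(1+\|\nabla p_t\|_{L^2})\|\nabla g\|_{L^2}.
\]
This proves the first claim. For the second we may assume $\K(\ts)=K(\ts,\tilde J)<\infty$. If $0<\lambda\le m$, the path $(\rho-\lambda\sigma)+\lambda\ts$, with flux $(\rho-\lambda\sigma)v+\lambda\tilde J$, is admissible. Since $K$ is subadditive, its kinetic action is at most
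\[
K(\rho,\rho v)-\lambda K(\sigma,\sigma v)+\lambda\K(\ts).
\]
Its potential energy is $\int E(\rho_t)\,dt+\lambda\int\langle\rho_t,\ts_t-\sigma_t\rangle\,dt+O(\lambda^2)$. Compare with the minimum and let $\lambda\to0$.
\end{proof}

\subsection{The kinetic cost of smoothing}

\begin{lemma}\label{cost}
Let $s\ge0$ be a function on $[a,b]\subset[0,T]$, and let $\ts_t=P_{s(t)}\sigma_t$.
\begin{enumerate}
\item[(a)] If $s=\chi^2$ with $\chi$ Lipschitz, then $\K_a^b(\ts)\le K_a^b(\sigma,\sigma v)+d\int_a^b(\chi')^2dt$.
\item[(b)] If $s$ is affine and $H(\ts_a)$, $H(\ts_b)$ are finite, then
\[
\K_a^b(\ts)\le K_a^b(\sigma,\sigma v)-s'\,\big(H(\ts_b)-H(\ts_a)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{random} to $X_t=\gamma(t)+\sqrt2\,\chi(t)Z$, where $\gamma$ has law $f\eta$ and $Z$ is an independent standard Gaussian vector. The cross term vanishes because $\mathbb EZ=0$.

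(b) Assume first that $\min s>0$. Then $\ts$ is smooth in $x$ and bounded below, and it has the flux $\tilde J=P_s(\sigma v)-s'\nabla\ts$. Hence $H(\ts_t)$ is absolutely continuous, with derivative $\int\tilde J\cdot\nabla\log\ts$. By Cauchy--Schwarz, $|P_s(\sigma v)|^2\le\ts\,P_s(\sigma|v|^2)$. So, for a.e.\ $t$,
\[
\frac12\int|v|^2d\sigma_t\ge\int\frac{|\tilde J+s'\nabla\ts|^2}{2\ts}
\ge\int\frac{|\tilde J|^2}{2\ts}+s'\,\frac d{dt}H(\ts_t).
\]
Integrate over $[a,b]$. In general, apply this to $s+\delta$ and let $\delta\downarrow0$, using the lower semicontinuity of $\K$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

For probability measures of finite energy, Fourier series give
\[
\langle\mu,\nu-P_s\nu\rangle=\int_0^s\Big(\int P_u\mu\,d\nu-1\Big)du .
\]
Let $\zeta\ge0$ be continuous with $\zeta(0)=\zeta(T)=0$, and let $\ts^\eps_t=P_{\eps\zeta(t)}\sigma_t$. Since $E(\ts^\eps_t)\le E(\sigma_t)$, Lemma \ref{first} applies. After division by $\eps$ it reads
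\[
\int_0^T\zeta(t)\int_0^1\Big(\int P_{\eps\zeta(t)u}\,\rho_t\,d\sigma_t-1\Big)du\,dt\le\frac{\K(\ts^\eps)-K(\sigma,\sigma v)}\eps .
\]
The bracket is at least $-1$, so Fatou's lemma gives
\begin{equation}\label{master}
\int_0^T\zeta\,(Q-1)\,dt\le\liminf_{\eps\downarrow0}\frac{\K(\ts^\eps)-K(\sigma,\sigma v)}\eps .
\end{equation}
We now make three choices of $\zeta$.

For (i), take $\zeta=\chi^2$ and use Lemma \ref{cost}(a).

For (ii), use Lemma \ref{cost}(b) on $[a,t_0]$ and on $[t_0,b]$. The quotient in \eqref{master} is at most
\[
\frac{h(b)-H(P_\eps\sigma_{t_0})}{b-t_0}-\frac{H(P_\eps\sigma_{t_0})-h(a)}{t_0-a},
\]
and $H(P_\eps\sigma_{t_0})\to h(t_0)$. This limit is finite because the left side of \eqref{master} is at least $-T$.

For (iii), take $\zeta=(t/t_0)^2$ on $[0,t_0]$, $\zeta=(b-t)/(b-t_0)$ on $[t_0,b]$, and $\zeta=0$ afterwards. Use Lemma \ref{cost}(a) on the first interval and (b) on the second. The right side of \eqref{master} is at most $d/t_0+(h(b)-h(t_0))/(b-t_0)$. The left side is at least $-\int\zeta\ge-T/2$. \qed

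\section{Regularity of the density}\label{secdens}

This section proves points 1 and 3 of Theorem \ref{main2} and point 3 of Theorem \ref{main}. Each proof consists in choosing a part of the fluid.

\subsection{The $L^\infty$ bound}

Fix $t_0\in\oT$ and put $\ell=\min(t_0,T-t_0,1)$. Consider any part. For $0<u\le\ell$, inequality (ii) and $Q\ge0$ give
\[
2h(t_0)\le h(t_0-u)+h(t_0+u)+u^2 ,
\]
which is trivially true when the right side is infinite. By \eqref{Qh} and the convexity of the exponential,
\[
Q(t_0-u)+Q(t_0+u)\ge2m\,e^{h(t_0)-1/2}.
\]
Insert this in (i), with $\chi(t)=\cos\big(\pi(t-t_0)/2\ell\big)$ for $|t-t_0|\le\ell$ and $\chi=0$ elsewhere. We obtain
\[
m\,e^{h(t_0)}\le e^{1/2}\Big(1+\frac{d\pi^2}{4\ell^2}\Big)\le\frac{6d}{\ell^2}.
\]
Now let $B$ be a Borel set with $\rho_{t_0}(B)>0$, and take $f=\mathbf 1_{\{\gamma(t_0)\in B\}}/\rho_{t_0}(B)$. Then $m=\rho_{t_0}(B)$. As $\sigma_{t_0}$ is concentrated on $B$, Jensen's inequality gives $h(t_0)\ge-\log|B|$. Hence
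\[
\rho_{t_0}(B)\le6d\,\ell^{-2}\,|B|,
\]
which is the required bound.

\subsection{Time continuity of the $L^k$ norms}

Fix $1<k<\infty$ and let $Y(t)=\log\int\rho_t^k$. This function takes values in $[0,\infty]$ and is finite on $\oT$. Given $t_0\in\oT$, take the part defined by
\[
f(\gamma)=\rho_{t_0}(\gamma(t_0))^{k-1}\Big/\int\rho_{t_0}^k ,
\]
so that $\sigma_{t_0}=\rho_{t_0}^k/\int\rho_{t_0}^k$. We claim that
\begin{equation}\label{touch}
Y(t)-Y(t_0)\ge(k-1)\big(h(t)-h(t_0)\big)\qquad\text{for all }t\in[0,T].
\end{equation}
We may assume $Y(t)<\infty$. The ratio $\sigma_t/\rho_t$, evaluated at $\gamma(t)$, is the conditional expectation of $f$ given $\gamma(t)$. Two applications of Jensen's inequality therefore give
\[
(k-1)h(t)-k\int f\log f\,d\eta\le(k-1)h(t)-k\int\sigma_t\log\frac{\sigma_t}{\rho_t}
=\int\sigma_t\log\frac{\rho_t^k}{\sigma_t}\le Y(t).
\]
Both inequalities are equalities at $t=t_0$, and \eqref{touch} follows.

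Combine \eqref{touch} with (iii), and with (iii) for the time-reversed minimizer. For $0<a<b<T$ we get
\[
-\frac da-\frac T2\le\frac{Y(b)-Y(a)}{(k-1)(b-a)}\le\frac d{T-b}+\frac T2 .
\]
This proves the derivative bound in point 1. The case $k=1$ is trivial, and $k=\infty$ follows by letting $k\to\infty$. The path $\rho$ is weakly continuous in $L^k$ on $\oT$, and its norm is continuous. Hence $\rho\in C(\oT;L^k)$ for every finite $k$.

\subsection{Convexity}

For $f=1$ we have $Q\ge e^h\ge1$. Inequality (ii) then says that $H(\rho_t)$ is convex on $[0,T]$.

Return to the part used in \eqref{touch}. By (ii), whenever $a<t_0<b$ and $Y(a),Y(b)$ are finite,
\begin{equation}\label{Yconv}
\frac{Y(b)-Y(t_0)}{b-t_0}-\frac{Y(t_0)-Y(a)}{t_0-a}\ge(k-1)\int_a^b\zeta\,(Q-1)\,dt .
\end{equation}
The function $Q(t)=\int\rho_t\sigma_t$ is continuous on $\oT$, because $\rho$ is strongly and $\sigma$ weakly continuous in $L^2$. Also $Q(t_0)=\int\rho_{t_0}^{k+1}/\int\rho_{t_0}^k\ge1$, because $\int(\rho_{t_0}^k-1)(\rho_{t_0}-1)\ge0$. Therefore
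\[
\liminf_{u\downarrow0}\frac{Y(t_0+u)+Y(t_0-u)-2Y(t_0)}{u^2}\ge0\qquad\text{for every }t_0\in\oT .
\]
Thus, for $\eps>0$, no sum of $Y+\eps t^2$ and an affine function has an interior local maximum. Since $Y$ is continuous, it is convex on $\oT$.

Finally, \eqref{Yconv} and $Q\ge0$ show that $Y+(k-1)t^2/2$ is convex on the closed interval. So the values of $Y$ at $0$ and $T$ are at least its limits there. Hence $Y$ and $e^Y$ are convex on $[0,T]$.

\section{Optimality equations}\label{secopt}

Elliptic regularity now gives $p\in C(\oT;W^{2,k})\subset C(\oT;C^1)$ for $d<k<\infty$. For $t\in[\tau,T-\tau]$ we also have the classical estimates for a bounded density:
\begin{equation}\label{loglip}
\|p_t\|_{C^1}\le C_\tau,\qquad|\nabla p_t(x+z)-\nabla p_t(x)|\le C_\tau\,\omega(|z|),\qquad\omega(r)=r\big(1+\log^+\tfrac1r\big).
\end{equation}
(Write $\nabla p_t=-\int_0^\infty\nabla P_u\rho_t\,du$ and split the integral at $u=|z|^2$.) Define
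\[
A_a^b(\gamma)=\int_a^b\big(\half|\dot\gamma|^2-p(t,\gamma)\big)dt,\qquad
c_a^b(x,y)=\min\{A_a^b(\gamma):\gamma(a)=x,\ \gamma(b)=y\}.
\]
Let $\phi$ be a function, continuous in $x$, on a time interval. We call it a \emph{forward solution}, respectively a \emph{backward solution}, if for all $s<t$
\[
\phi(t,x)=\min_y\big\{\phi(s,y)+c_s^t(y,x)\big\},\qquad\text{respectively}\qquad
\phi(s,x)=\max_y\big\{\phi(t,y)-c_s^t(x,y)\big\}.
\]
The map $(\phi,p)\mapsto(-\phi,p)(T-t)$ exchanges the two notions.

\begin{prop}\label{pair}
On $\oT$ there are a forward solution $\phi^+$ and a backward solution $\phi^-\le\phi^+$ such that, for $\eta$-a.e.\ $\gamma$ and all $0<s<t<T$,
\begin{equation}\label{calib}
\phi^+(t,\gamma(t))=\phi^-(t,\gamma(t)),\qquad\phi^\pm(t,\gamma(t))-\phi^\pm(s,\gamma(s))=A_s^t(\gamma).
\end{equation}
\end{prop}

\subsection{One particle in the potential $p$}

The facts in this subsection are classical. Suppose that $p\in C([a,b];C^1)$ and $\|p_t\|_{C^1}\le L$. Minimizers for $c_a^b$ exist by the direct method, and they solve $\ddot\gamma=-\nabla p(t,\gamma)$. Comparison with a segment bounds $\int|\dot\gamma|^2$. Since $|\ddot\gamma|\le L$, it follows that $|\dot\gamma|\le V=V(d,L,b-a)$. For such a curve, $z\in\Rd$ and $\lambda(t)=(t-a)/(b-a)$, an integration by parts gives
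\begin{equation}\label{shift}
\begin{split}
A_a^b(\gamma+\lambda z)-A_a^b(\gamma)={}&\dot\gamma(b)\cdot z+\frac{|z|^2}{2(b-a)}\\
&-\int_a^b\big(p(t,\gamma+\lambda z)-p(t,\gamma)-\lambda\nabla p(t,\gamma)\cdot z\big)dt .
\end{split}
\end{equation}
So $c_a^b$ is Lipschitz in its second variable, and by symmetry in its first. The constant depends only on $d$, $L$ and $b-a$.

\begin{lemma}\label{LO}
A forward solution $\phi$ on $[a,b]$ is Lipschitz on $[a+\delta,b]\times\Td$, with a constant depending only on $d$, $L$ and $\delta>0$. It is a viscosity solution of $\dt\phi+\half|\nabla\phi|^2+p=0$.
\end{lemma}

\begin{proof}
The function $\phi(t,\cdot)$ inherits the Lipschitz constant $\Lambda$ of $c_{t-\delta}^t$. Moreover
\[
c_s^t(x,x)\le L(t-s),\qquad c_s^t(y,x)\ge\frac{\operatorname{dist}(x,y)^2}{2(t-s)}-L(t-s).
\]
These give $|\phi(t,x)-\phi(s,x)|\le(L+\Lambda^2/2)(t-s)$.

We have $\phi(t,x)-\phi(s,\gamma(s))\le A_s^t(\gamma)$ for every curve ending at $(t,x)$. For an optimal curve, equality holds for all $s$ close to $t$. Let $\varphi$ be smooth. If $\phi-\varphi$ has a local maximum at $(t,x)$, use the straight line of velocity $\nabla\varphi(t,x)$. Dividing by $t-s$ and letting $s\uparrow t$ gives $\dt\varphi+\half|\nabla\varphi|^2+p\le0$. At a local minimum, the optimal curve gives $\dt\varphi+\nabla\varphi\cdot\dot\gamma-\half|\dot\gamma|^2+p\ge0$, and hence the opposite inequality.
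\end{proof}

\subsection{Proof of Proposition \ref{pair}}

Fix $0<a<b<T$. Let $\pi,u,u'$ be given by Kantorovich duality for the cost $c_a^b$ and the measures $\rho_a,\rho_b$. We first show that
\begin{equation}\label{lin}
\int A_a^b\,d\eta\le\int c_a^b\,d\pi .
\end{equation}
The minimizing curves form a compact set, which the endpoint map sends onto $\Td\times\Td$. So there is a random minimizing curve $X$ whose endpoints have law $\pi$. Let $U$ be independent and uniform in the unit ball. For small $\eps>0$ put
\[
X^\eps_t=X_t+\eps\chi(t)U,\qquad\chi(t)=\min(t-a,b-t).
\]
At time $t$, the point $X_t$ is within $V\chi(t)$ of $X_a$ or of $X_b$, according to which of $a,b$ is nearer to $t$. The density of $X_t^\eps$ at $x$ is therefore
\[
\frac{\mathbb P\big(\operatorname{dist}(X_t,x)\le\eps\chi(t)\big)}{|B(0,\eps\chi(t))|}
\le\Big(1+\frac V\eps\Big)^d\max\big(\|\rho_a\|_{L^\infty},\|\rho_b\|_{L^\infty}\big).
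\]
Let $\ts_t$ be the law of $X^\eps_t$ on $[a,b]$, and $\ts_t=\rho_t$ elsewhere. This path has finite potential energy. Lemma \ref{first} with $f=1$, together with \eqref{random}, gives $\int A_a^b\,d\eta\le\mathbb EA_a^b(X^\eps)$. Letting $\eps\to0$ proves \eqref{lin}.

Every curve satisfies $A_a^b(\gamma)\ge u'(\gamma(b))-u(\gamma(a))$. By \eqref{lin}, equality holds $\eta$-a.e. For $a<t<b$ set
\[
\phi^+(t,x)=\min_y\{u(y)+c_a^t(y,x)\},\qquad\phi^-(t,x)=\max_y\{u'(y)-c_t^b(x,y)\}.
\]
Since $c_a^b(y,y')=\min_x\{c_a^t(y,x)+c_t^b(x,y')\}$, and likewise on subintervals, these are a forward and a backward solution with $\phi^-\le\phi^+$. For $\eta$-a.e.\ $\gamma$,
\[
\phi^+(t,\gamma(t))\le u(\gamma(a))+A_a^t(\gamma)=u'(\gamma(b))-A_t^b(\gamma)\le\phi^-(t,\gamma(t)).
\]
All these terms are thus equal, and \eqref{calib} holds on $]a,b[$.

Now take $a=T/n$ and $b=T-T/n$. Add a common constant to the pair $\phi_n^\pm$ so that both functions vanish at some point at time $T/2$. By \eqref{loglip} and Lemma \ref{LO}, they are locally Lipschitz uniformly in $n$. A subsequence converges locally uniformly on $\oT\times\Td$, and all the stated properties pass to the limit. \qed

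\subsection{The momentum equation}

By \eqref{calib}, $\eta$-a.e.\ curve minimizes $A_s^t$ between its endpoints. It therefore solves $\ddot\gamma=-\nabla p(t,\gamma)$ on $\oT$. Integrating $\frac d{dt}\big(\varphi(t,\gamma)\cdot\dot\gamma\big)$ with respect to $dt\,d\eta$ gives
\[
\int_D\big(\dt\varphi\cdot v+D\varphi:v\otimes v-\varphi\cdot\nabla p\big)d\rho=0 .
\]
Since $p_t\in W^{2,2}$, we have $\rho\nabla p=\nabla p+\nabla\cdot(\nabla p\otimes\nabla p)-\half\nabla|\nabla p|^2$. So $(\rho,v,p)$ is a weak solution of (EP). In particular $\int\rho_t\nabla p_t=0$, and the total momentum $\int v\,d\rho_t$ is constant.

\section{Regularity of the velocity}\label{secvel}

We prove here points 2 and 4 to 7 of Theorem \ref{main2}, and points 1 and 2 of Theorem \ref{main}.

\subsection{Viscosity solutions: points 2, 4, 5 and 6 of Theorem \ref{main2}}

By \eqref{loglip} and Lemma \ref{LO}, the functions $\phi^\pm$ are $C_\tau$-Lipschitz on $[\tau,T-\tau]\times\Td$. They are viscosity solutions in their respective time directions, so both solve $\dt\phi+\half|\nabla\phi|^2+p=0$ a.e. Integrating \eqref{calib} with respect to $\eta$ gives the identity in \eqref{optpot}. Thus $\phi^\pm$ are locally bounded optimal potentials, and they agree $\rho$-a.e.

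Suppose $\rho_T\in L^k$ with $d<k<\infty$. By convexity, $\rho_t$ is bounded in $L^k$ on $[T/2,T]$, so $p_t$ is bounded in $W^{2,k}$. This space embeds compactly in $C^1$, whence $p\in C(]0,T];C^1)$. The forward formula now extends $\phi^+$ to $t=T$, and Lemma \ref{LO} applies with $b=T$. Time reversal gives the corresponding statement for $\phi^-$.

{\it Remark.} When $\rho_T\in L^k$ with $k>d$, one can also make $\phi^-$ Lipschitz up to $t=T$. Replace it by the backward solution with final value $\phi^+(T,\cdot)$. This function lies below $\phi^+$ and still satisfies \eqref{calib}. Translating optimal curves rigidly shows that it is Lipschitz in $x$ up to $t=T$. The bound in $t$ follows as in Lemma \ref{LO}.

\subsection{The log-Lipschitz estimate: point 7 of Theorem \ref{main2}}

Let $S_t=\{x:\phi^+(t,x)=\phi^-(t,x)\}$. This set is closed, and $\rho_t(S_t)=1$ by \eqref{calib}. Let $t\in[\tau,T-\tau]$ and $x\in S_t$. Apply \eqref{shift} and \eqref{loglip} to an optimal curve for $\phi^+(t,x)$ on $[t-\tau/2,t]$, and argue symmetrically for $\phi^-$. We find vectors $\xi^\pm$ such that, for all $z\in\Rd$,
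\[
\xi^-\cdot z-C_\tau|z|\omega(|z|)\le\phi^-(t,x+z)-\phi^-(t,x)\le\phi^+(t,x+z)-\phi^+(t,x)\le\xi^+\cdot z+C_\tau|z|\omega(|z|).
\]
This forces $\xi^+=\xi^-=:\xi(x)$. So both functions are differentiable at $x$, and
\[
|\phi^\pm(t,x+z)-\phi^\pm(t,x)-\xi(x)\cdot z|\le C_\tau|z|\omega(|z|).
\]
Let $y\in S_t$ and $|z|=|x-y|=r$. Use this expansion from $x$ to $y$, from $y$ to $y+z$, and from $x$ to $y+z$. Since $\omega$ is increasing and $\omega(2r)\le2\omega(r)$, we obtain $|(\xi(x)-\xi(y))\cdot z|\le6C_\tau r\omega(r)$. Hence $|\xi(x)-\xi(y)|\le6C_\tau\omega(r)$, which is point 7.

\subsection{Translations: points 1 and 2 of Theorem \ref{main}}\label{sectrans}

Let $\phi$ be any optimal potential, and let $0\le\theta\in C_c^\infty(\oT)$. Let $\tilde\rho$ be a locally bounded path with flux $\tilde\rho\tilde v$, where $\tilde v\in L^2(\tilde\rho)$. By convexity, a space-time mollification $\phi_\delta$ satisfies $\dt\phi_\delta+\half|\nabla\phi_\delta|^2+p_\delta\le0$. Test the continuity equation for $\tilde\rho$ with $\theta\phi_\delta$, and let $\delta\to0$. This gives
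\begin{equation}\label{gap}
\frac12\int_D\theta\,|\tilde v-\nabla\phi|^2d\tilde\rho\le\int_D\Big(\theta\big(\half|\tilde v|^2-p\big)+\theta'\phi\Big)d\tilde\rho .
\end{equation}
For $(\tilde\rho,\tilde v)=(\rho,v)$ the right side vanishes, by \eqref{optpot}. Hence $\nabla\phi=v$ $\rho$-a.e.

Next let $\chi$ equal $1$ on $[\tau,T-\tau]$, vanish outside $[\tau/2,T-\tau/2]$, and interpolate linearly in between. Then $\int(\chi')^2=4/\tau$. Choose $\theta=1$ on the support of $\chi$, and set
\[
\tilde\rho(t,x)=\rho(t,x-\chi y),\qquad\tilde v(t,x)=v(t,x-\chi y)+\chi'y .
\]
Subtract from the right side of \eqref{gap} the same expression for $(\rho,v)$, which is zero. What remains is
\[
\frac2\tau|y|^2+\int_0^T\chi'\,y\cdot\Big(\int v\,d\rho_t\Big)dt-\int_D\big(p(t,x+\chi y)-p(t,x)\big)d\rho .
\]
The second term vanishes, since the total momentum is constant. By the Poisson equation, the third term equals $\int_D\big(\nabla p(t,x+\chi y)-\nabla p(t,x)\big)\cdot\nabla p(t,x)$, which is nonpositive by Cauchy--Schwarz. Keeping only the times in $[\tau,T-\tau]$ on the left of \eqref{gap}, we obtain \eqref{H1}.

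\section{Consistency with smooth solutions}\label{seccons}

\begin{prop}\label{cons}
Let $\psi\in W^{1,\infty}(D)$. Let $r\in L^1(D)$ be a path from $\rho_0$ to $\rho_T$ with flux $r\nabla\psi$. Let $q\in L^\infty(D)$ satisfy $\Delta q=r-1$ and $\nabla q\in L^2(D)$. Assume that
\[
\dt\psi+\half|\nabla\psi|^2+q\le0\quad\text{a.e., with equality $r$-a.e.}
\]
Then $r=\rho$, and $\nabla\psi=v$ $\rho$-a.e.
\end{prop}

\begin{proof}
Both $r$ and $\rho$ are absolutely continuous. By mollification and dominated convergence, we may test their continuity equations with $\psi$ and their Poisson equations with $q$. The continuity equations give
\[
\int_D\big(\half|\nabla\psi|^2-q\big)r=\int\psi(T)\,d\rho_T-\int\psi(0)\,d\rho_0
=\int_D(\dt\psi+v\cdot\nabla\psi)\rho\le\int_D\big(\half|v|^2-q\big)\rho .
\]
The Poisson equations turn this into
\[
\half\int_D|\nabla\psi|^2r+\int_D|\nabla q|^2\le\half\int_D|v|^2\rho+\int_D\nabla q\cdot\nabla p .
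\]
Since $\nabla q\cdot\nabla p\le\half|\nabla q|^2+\half|\nabla p|^2$, we get $I(r,r\nabla\psi,q)\le I(\rho,\rho v,p)$. The minimizer is unique, so the two triples coincide.
\end{proof}

For a smooth potential solution $(r,\nabla\psi,q)$, the quantity $\dt\psi+\half|\nabla\psi|^2+q$ depends only on $t$. Adding a function of $t$ to $\psi$ makes it vanish, and Proposition \ref{cons} applies. Theorems \ref{main} and \ref{main2} are now proved. \qed

\medskip
{\it Remark.} Here is the example announced in Section \ref{secres}. Let $d=1$ and $R(t)=\half-\kappa e^t$, with $0<\kappa e^T<\half$. Let $\rho_t$ be uniform on $[-R,R]$. Let $v$ be continuous, periodic, affine on $[-R,R]$ and on $[R,1-R]$, with $v(t,\pm R)=\pm\dot R$. The field $\partial_xp$ is affine on the same intervals, and $\partial_xp(t,\pm R)=\pm(\half-R)=\mp\ddot R$. Hence $\dt v+v\,\partial_xv=-\partial_xp$ a.e.\ in $D$. Being odd, $v$ has a periodic potential, so Proposition \ref{cons} shows that $(\rho,v)$ is a minimizer. Adding $\operatorname{dist}(x,[-R,R])$ to the potential does not change its gradient $\rho$-a.e. But for $\tau<T/2$ the left side of \eqref{H1} is then of order $|y|$ as $y\to0$.

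\end{document}
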